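\documentclass[10pt, a4paper, leqno]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Hpar}{H_{\mathrm{par}}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\dia}[1]{\langle #1 \rangle}
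\newcommand{\mat}[4]{
 \left( \begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix} \right)}

\begin{document}

\title{A short proof of the faithfulness\\
of parabolic cohomology modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiese proved that parabolic cohomology over $\FF_p$ in weights
$2 \le k \le p+1$ is a faithful module for the Hecke algebra of Katz cusp
forms, locally at ordinary primes. We deduce this from the residue theorem,
without N\'eron models, dualising sheaves or $p$-adic Hodge theory.
One further calculation removes the ordinarity hypothesis.

MSC Classif.: 11F25 (primary), 11F33, 11F67, 11G18 (secondary).
\end{abstract}

\section{Introduction}

Over the complex numbers, cusp forms and parabolic cohomology have the same
Hecke algebra, because of the Eichler--Shimura isomorphism
(\cite{DI}, Theorem~12.2.2)
\begin{equation}\label{es}
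\Hpar^1(\Gamma_1(N),\CC[x,y]_{k-2}) \cong
S_k(\Gamma_1(N),\CC) \oplus \overline{S_k(\Gamma_1(N),\CC)}.
\end{equation}
The same assertion modulo a prime does not follow formally, since a faithful
lattice may have an unfaithful reduction.

Throughout, $p$ is any prime, $N \ge 5$ is prime to~$p$, and
$2 \le k \le p+1$. Let $S = S_k(\Gamma_1(N),\FF_p)$ be the space of Katz
cusp forms, let $\TT \subseteq \End(S)$ be the algebra generated by all
Hecke operators~$T_n$, and put
$$ H = \Hpar^1(\Gamma_1(N),\FF_p[x,y]_{k-2}). $$
Then $H$ is a $\TT$-module (Lemma~\ref{module}), and one asks whether it is
faithful.
\smallskip

Edixhoven (\cite{Ed2}, Theorem~5.2) proved that it is for $k \le p-1$, by
$p$-adic Hodge theory, and for $k=p=2$, by means of the Jacobian. Wiese
extended the second method and obtained the following theorem
(\cite{Wiese}, Corollary~6.9, for $k>2$). Its case $k=p$ is what is needed for
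computing modular forms of weight one.

\begin{thm}[Wiese]\label{main}
Let $\fP$ be a maximal ideal of\/ $\TT$ which is ordinary, i.e.\
$T_p \notin \fP$. Then $H_\fP$ is a faithful $\TT_\fP$-module. In other words,
$T_n \mapsto T_n$ is an isomorphism from the Hecke algebra of $S_\fP$ to that
of~$H_\fP$.
\end{thm}

The aim of this article is a short proof of Theorem~\ref{main}. For $k>2$ it
runs as follows. If $\sum c_n T_n$ kills~$H$, then a weighted sum of diamond
translates of $\sum c_n T_{np}$ is divisible by~$p$ on the Jacobian of
$X_1(Np)$. Apply this operator to the Tate curve with parameter~$t$ and work
modulo~$t^2$. The only branch of $T_n$ which then still depends on~$t$ has the
equation
$$ q^n - t = q^n(1 - t q^{-n}). $$
Consequently, the corresponding sum of translates of $\sum c_n q^{-np}$ is the
polar part of a function in characteristic~$p$. The residue theorem now gives
$\sum c_n a_{np}(f) = 0$ for every $f \in S$, as required.
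\smallskip

Let us compare this with the earlier proofs. The one in \cite{Wiese} rests on
three structural results:
\begin{enumerate}[(a)]
\itemsep=0pt
\item an exact sequence describing the parabolic cohomology of level $Np$ by
the weights $k$ and $p+3-k$;
\item the parallel theorem of Serre and Gross on the sections of the dualising
sheaf (\cite{Gross}, Propositions 8.13 and~8.18);
\item the theory of the N\'eron model of $J_1(Np)$, namely its semi-abelian
reduction, the flatness of its $p$-torsion and the description of its
cotangent space.
\end{enumerate}
We use none of them. The weight $p+3-k$ does not occur, and no Hecke action on
the cohomology of the special fibre has to be defined or computed. We do keep
the standard regular model of $X_1(Np)$, on which (b) and~(c) are also built.
Under hypotheses on the residual Galois representation there are finer results
on ordinary cohomology (see \cite{EPW}, and \cite{KW}, Proposition~2.2); these
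are not used either.
\smallskip

Starting from a Tate curve at a different cusp, the same argument answers
Question~(a) of \cite{Wiese} in the whole range $2 \le k \le p+1$.

\begin{thm}\label{full}
The $\TT$-module $H$ is faithful.
\end{thm}

This contains Edixhoven's theorem. We do not know a reference for the
non-ordinary primes in weights $p$ and $p+1$, although in weight~$p$ the
statement is close to the multiplicity one theorem of \cite{Ed1}, Theorem~9.2.
\smallskip

Several ideas below are borrowed. The passage through the $p$-torsion of the
Jacobian is that of Edixhoven and Wiese. The map $\alpha$ of
Section~\ref{SecTwo} comes from Ash and Stevens~\cite{AS}, and inverting such a
map up to~$T_p$ is familiar from Hida theory~\cite{Hida}. The differentials of
Lemma~\ref{diff} are Serre's (see \cite{Gross}, Section~5). Testing the
divisibility of a Hecke operator on a tangent vector at a cusp goes back to
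Mazur (\cite{Mazur}, II.9; see also~\cite{ARS}). The Gauss sum in
Section~\ref{SecNonOrd} is the one known from Atkin--Lehner theory~\cite{AL}.

\subsection{Notation}

For a ring $R$ let $V_n(R) = R[x,y]_n$ be the module of homogeneous polynomials
of degree~$n$. A \emph{Hecke sum} is a formal finite sum $T = \sum c_n T_n$
with $c_n \in \ZZ$; it defines an operator in every weight and level.

We put $M=N$ if $k=2$ and $M=Np$ if $k>2$. The kernel $G$ of
$(\ZZ/M\ZZ)^* \to (\ZZ/N\ZZ)^*$ is trivial in the first case and is identified
with $\FF_p^*$ in the second. We let
$$ e = \sum_{u \in G} \epsilon(u) \dia{u}, $$
where $\dia u$ is the diamond operator and $\epsilon(u)$ is an integer
congruent to $u^{2-k}$ modulo~$p$. For $k=2$ we take $e=1$.

\section{Parabolic cohomology and modular symbols}

In this section we fix a description of parabolic cohomology in which the
Hecke operators are plain sums over matrices. All of it is standard.

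\subsection*{Definition and Hecke action}

Let $\Gamma = \Gamma_1(m)$ with $m \ge 5$, and let $V$ be one of the
modules~$V_n(R)$. Write $\cD$ for the group of divisors on $\PP^1(\QQ)$ and
$\cD_0$ for its subgroup of degree zero. An integral matrix
$\delta = \mat abcd$ of positive determinant acts from the right on
$\Hom(\cD,V)$ and $\Hom(\cD_0,V)$ by
$$ (\Phi|\delta)(D)(x,y) = \Phi(\delta D)(ax+by,\,cx+dy). $$
(The convention of \cite{Wiese} is obtained from $(X,Y)=(-y,x)$.)
By definition, $\Hpar^1(\Gamma,V)$ consists of the classes in $H^1(\Gamma,V)$
which vanish on the stabilisers of all cusps. Shapiro's lemma and the
cohomology sequence of
$0 \to V \to \Hom(\cD,V) \to \Hom(\cD_0,V) \to 0$ therefore give
\begin{equation}\label{symb}
\Hpar^1(\Gamma,V) = \mathrm{coker}\big(\Hom(\cD,V)^\Gamma \to
\Hom(\cD_0,V)^\Gamma\big).
\end{equation}

For $a$ prime to $m$, let $\sigma_a \in \SL_2(\ZZ)$ be congruent to
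$\mat{a^{-1}}00a$ modulo~$m$. Let $\Delta_n(m)$ be the set of integral matrices
of determinant~$n$ which are congruent to $\mat 1*0*$ modulo~$m$. In terms
of~\eqref{symb}, the usual commuting operators are
$\dia a \Phi = \Phi|\sigma_a$ and
$T_n \Phi = \sum_{\delta \in \Gamma \backslash \Delta_n(m)} \Phi|\delta$.
By \cite{Shimura}, Proposition~3.36, one may let $\delta$ run through
\begin{equation}\label{reps}
\sigma_a \mat ab0d, \qquad ad=n,\quad a>0,\quad (a,m)=1,\quad 0 \le b<d.
\end{equation}

\subsection*{Base change}

The next lemma (cf.\ \cite{Wiese}, Proposition~2.6) serves only to make $H$ a
$\TT$-module.

\begin{lem}\label{lift}
The group $\Hpar^1(\Gamma_1(N),V_{k-2}(\ZZ_p))$ is torsion-free and maps
onto~$H$.
\end{lem}

\begin{proof}
Put $\Gamma = \Gamma_1(N)$ and $V = V_{k-2}(\ZZ_p)$. The $p$-torsion of
$H^1(\Gamma,V)$ is the cokernel of $V^\Gamma \to (V/pV)^\Gamma$. Further,
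$\Hom(\cD_0,\cdot)^\Gamma = H^1_c(\Gamma\backslash\HH,\cdot)$, with $\HH$ the
upper half plane (\cite{AS}, Proposition~4.2). So the obstruction to lifting an
element of $\Hom(\cD_0,V/pV)^\Gamma$ lies in the $p$-torsion of
$H^2_c(\Gamma\backslash\HH,V) = V_\Gamma$. Both torsion groups vanish for
$k=2$. For $2<k\le p+1$, the module $V/pV$ is a non-trivial irreducible
representation of the quotient $\SL_2(\FF_p)$ of~$\Gamma$. Hence
$(V/pV)^\Gamma=0$, and $V_\Gamma=0$ by Nakayama's lemma.
\end{proof}

\section{Passage to weight $2$}\label{SecTwo}

This section contains the only link between the weights $k$ and $2$ that we
need for cohomology.

\begin{prop}\label{two}
Let $k>2$. If a Hecke sum $T$ kills $H$, then $eTT_p$ kills
$\Hpar^1(\Gamma_1(Np),\FF_p)$.
\end{prop}

\begin{proof}
We construct linear maps $\alpha\colon H \to \Hpar^1(\Gamma_1(Np),\FF_p)$ and
$\beta$ in the opposite direction such that $\alpha T_n = T_n \alpha$ and
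$\alpha\beta = eT_p$. Then $eTT_p = T\alpha\beta = \alpha T \beta = 0$. The
formulae below make sense both on $\cD$ and on~$\cD_0$, so they pass to the
cokernels~\eqref{symb}.

Put $(\alpha\Phi)(D) = \Phi(D)(1,0)$. If the first column of $\delta$ is
$\binom10$ modulo~$p$, then $\alpha(\Phi|\delta) = (\alpha\Phi)|\delta$. In
particular, $\alpha\Phi$ is invariant under $\Gamma_1(Np)$. If the first column
is zero modulo~$p$, then $\alpha(\Phi|\delta)=0$, because $k>2$. Thus $\alpha$
discards the representatives~\eqref{reps} of level~$N$ with $p \mid a$. The
others can be taken to be the representatives of level~$Np$. This shows
$\alpha T_n = T_n\alpha$.

Let $\Sigma$ be the set of matrices in $\Delta_p(N)$ whose second row is zero
modulo~$p$. It is stable under $\Gamma_1(N)$ on the right and under
$\Gamma_1(Np)$ on the left, and the left action does not change the first row
modulo~$p$. Therefore
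$$ (\beta\varphi)(D) =
\sum_{\delta = \mat abcd \in \Gamma_1(Np)\backslash\Sigma}
\varphi(\delta D)\,(ax+by)^{k-2} $$
is well defined and invariant under $\Gamma_1(N)$. At $(x,y)=(1,0)$ only the
matrices with $p \nmid a$ contribute. For $u \in G$, those with
$a \equiv u^{-1} \bmod p$ form the set $\sigma_u \Delta_p(Np)$. Hence
$\alpha\beta = \sum_{u} u^{2-k} \dia u T_p = eT_p$.
\end{proof}

\section{The modular curve of level $M$}

In this section we turn the divisibility of a Hecke operator on the Jacobian
into a linear relation between Fourier coefficients.

\subsection*{The regular model}

Let $X_\mu(M)$ be the smooth curve over $\ZZ$ which classifies generalised
elliptic curves $E$ with an embedding $i\colon \mu_M \to E^{\mathrm{sm}}$
meeting all components of all geometric fibres (\cite{DI}, Section~9.3). It is
a model of $X_1(M)$, and $\dia u (E,i) = (E,ui)$. The Tate curve
$\GG_m/q^\ZZ$ with the inclusion of $\mu_M$ identifies the completion along the
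cusp $\infty$ with the formal spectrum of $\ZZ[[q]]$. For
$u \in (\ZZ/M\ZZ)^*$, transport by $\dia u$ gives a cusp $\infty_u$ with a
parameter~$q_u$.

Let $\zeta$ be a primitive $p$-th root of unity, $A = \ZZ_p[\zeta]$ and
$\pi = 1-\zeta$. We quote the following classical result (\cite{DR}, IV.3
and~V.2; \cite{KM}, 5.1.1, 10.9.1 and~13.11.4; see also \cite{Gross},
Section~7).

\begin{thm}[Deligne--Rapoport, Katz--Mazur]\label{model}
The curve $X_\mu(M)_A$ is open in a regular, projective, flat $A$-scheme~$X$
whose special fibre $Y$ is reduced and has the following form.
\begin{enumerate}[(a)]
\itemsep=0pt
\item If $M=N$, then $X = X_\mu(M)_A$, and $Y=I$ is a smooth, geometrically
irreducible curve. We put $I' = \emptyset$.
\item If $M=Np$, then $Y$ is the union of two smooth, geometrically irreducible
curves $I$ and~$I'$ meeting at the supersingular points, and
$X_\mu(M)_A = X \setminus I'$.
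\end{enumerate}
\end{thm}

\subsection*{Divisors to first order}

Put $\Lambda = H^1(X,\cO_X)$ and $B = A[[t]]$, and let $L$ be the fraction
field of~$B$. A unit of $\cO_X[t]/(t^2)$ is uniquely of the form $g(1+th)$ with
$g \in \cO_X^*$ and $h \in \cO_X$, and $g(1+th) \mapsto h$ is a homomorphism.
Applying it to transition functions modulo~$t^2$ yields a homomorphism
$$ \kappa\colon \Pic(X_B) \to \Lambda, $$
which vanishes on line bundles pulled back from~$X$.

\begin{lem}\label{kappa}
The restriction $\Pic(X_B) \to \Pic(X_L)$ is surjective, and $\kappa$ vanishes
on its kernel. So $\kappa$ induces a homomorphism $\Pic(X_L) \to \Lambda$.
\end{lem}

\begin{proof}
By properness, all closed points of $X_B$ lie on the Cartier divisor $t=0$,
which is the regular scheme~$X$. So $X_B$ is regular. Hence the restriction is
surjective, and its kernel is generated by the prime divisors not
meeting~$X_L$. By flatness, such a divisor lies over a prime of height one in
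the factorial ring~$B$, say~$(b)$. If $(b) \ne (\pi)$, the fibre over $(b)$ is
integral, so the divisor is that of the function~$b$. If $(b)=(\pi)$, it is the
pull-back of $I$ or of~$I'$, as these curves are geometrically integral.
\end{proof}

The operators $T_n$ and $\dia u$ act on divisors of $X_\mu(M)_\QQ$, and hence
of~$X_L$, as commuting correspondences. On the upper half plane,
$T_n(z) = \sum_\delta (\delta z)$ with $\delta$ as in~\eqref{reps}.

\begin{cor}\label{divisible}
Let $C$ be an integral polynomial in the $T_n$ and $\dia u$ which kills
$\Hpar^1(\Gamma_1(M),\FF_p)$. Then $\kappa(C(Q)) \in p\Lambda$ for every
$Q \in X(L)$.
\end{cor}

\begin{proof}
Let $J$ be the Jacobian of $X_\mu(M)_\QQ$. The Hecke module
$J(\CC)[p] = H_1(X_\mu(M)(\CC),\FF_p)$ is dual to $\Hpar^1(\Gamma_1(M),\FF_p)$.
So $C$ kills $J[p]$, and $C = p\phi$ for some $\phi \in \End_\QQ(J)$. In
$J(L) = \Pic^0(X_L)$ we get $C(Q)-C(\infty) = p\,\phi(Q-\infty)$. Finally,
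$\kappa(C(\infty))=0$, because $C(\infty)$ comes from~$X$.
\end{proof}

Let $P \in X(L)$ be the Tate curve with $q=t$. The polar part $q_u^{-n}$ is a
section of $\cO_X(n\infty_u)/\cO_X$. We write $[q_u^{-n}] \in \Lambda$ for its
image under the connecting homomorphism.

\begin{lem}\label{tate}
We have $\kappa(\dia u T_n(P)) = -[q_u^{-n}]$.
\end{lem}

\begin{proof}
For $t = \exp(2\pi\mathrm{i} z)$ and fixed $a,d$, the values of $q$ at the
points $(az+b)/d$ are the $d$ roots of $q^d = t^a$. By~\eqref{reps}, the
divisor $\dia u T_n(P)$ is therefore the generic fibre of the sum of the
$$ Z_{a,d} = \Spec B[[q_{ua}]]/(q_{ua}^d - t^a), \qquad ad=n,\quad (a,M)=1. $$
Each $Z_{a,d}$ is a closed subscheme of $X_\mu(M)_B$, finite and flat over~$B$,
hence a relative Cartier divisor on~$X_B$. Modulo $t^2$ it is supported
on~$\infty_{ua}$. If $a \ge 2$, its equation modulo $t^2$ is $q_{ua}^d$, so it
contributes nothing to~$\kappa$. If $a=1$, its equation is
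$q_u^n(1-tq_u^{-n})$, so it contributes $-[q_u^{-n}]$.
\end{proof}

\subsection*{Residues}

\begin{lem}\label{diff}
For $f = \sum a_n(f) q^n \in S$ there is a differential $\omega_f$ on~$I$,
regular except for at most simple poles on $I \cap I'$, whose expansion at
$\infty_u$ is $u^{k-2} f(q_u)\,dq_u/q_u$ for all $u \in G$.
\end{lem}

\begin{proof}
Let $\uom$ be the sheaf of invariant differentials and $w$ the coordinate
of~$\GG_m$. By the Kodaira--Spencer isomorphism, $f$ is a section of
$\uom^{k-2} \otimes \Omega^1$ on $X_\mu(N)_{\FF_p}$, with value
$f(q)\,(dw/w)^{k-2}\,dq/q$ on the Tate curve. This settles the case $k=2$.

For $k>2$, pull $f$ back along the map $I \to X_\mu(N)_{\FF_p}$ which on
$I \setminus I'$ forgets $i|_{\mu_p}$. In characteristic~$p$ an embedding
$\mu_p \to E$ is an isomorphism on cotangent spaces. So over $I \setminus I'$
the sheaf $\uom$ has a unique generator $\eta$ with $i^*\eta = dw/w$. It
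satisfies $\dia u^*\eta = u^{-1}\eta$ for $u \in G$, and it equals $dw/w$ on
the Tate curve. Thus $\omega_f = f/\eta^{k-2}$ is regular on $I \setminus I'$
and has the stated expansions.

Comparing $q$-expansions shows that $\eta^{p-1}$ is the Hasse invariant. The
latter has a simple zero at each supersingular point of $X_\mu(N)_{\FF_p}$
(Igusa; \cite{KM}, 12.4.3). At such a point choose a parameter $s$ and a
generator $\eta_0$ of~$\uom$, and write $\eta = r\eta_0$. Then $r^{p-1}$ is $s$
times a unit, so $\omega_f$ is a regular multiple of $r^{p+1-k}\,ds/s$. As
$k \le p+1$, its pole is at most simple.
\end{proof}

\begin{prop}\label{residue}
Let $T = \sum c_n T_n$ be a Hecke sum with $\kappa(eT(P)) \in \pi\Lambda$. Then
$\sum c_n a_n(f) = 0$ for all $f \in S$.
\end{prop}

\begin{proof}
By Lemma~\ref{tate}, the class $\sum_{u \in G}\sum_n \epsilon(u)c_n[q_u^{-n}]$
maps to zero in $H^1(Y,\cO_Y)$. This means that there is a rational function
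$h$ on~$Y$ which has polar part $u^{2-k}\sum_n c_n q_u^{-n}$ at $\infty_u$ for
each $u \in G$ and is regular everywhere else. These cusps do not lie on the
projective, geometrically integral curve~$I'$. So $h$ is constant on~$I'$, and
after subtracting a constant we may assume that it vanishes there. (For $k=2$
this step is empty.) By Lemma~\ref{diff}, the differential $h\omega_f$ on $I$
now has no poles other than the~$\infty_u$. Its residue at each of them is
$\sum c_n a_n(f)$. The residues add up to zero, and $p \nmid \#G$.
\end{proof}

\section{Comparison of Hecke algebras}

We can now prove Theorem~\ref{main}. Let $S_\ZZ$ be the lattice of forms in
$S_k(\Gamma_1(N),\CC)$ with integral $q$-expansion, and let $\TT_\ZZ$ be its
Hecke ring. We recall from \cite{DI}, Sections 12.3 and~12.4, that
$S = S_\ZZ/pS_\ZZ$, that $a_1(T_nf) = a_n(f)$, and that
$(T,f) \mapsto a_1(Tf)$ is a perfect pairing of $\TT_\ZZ$ with~$S_\ZZ$. It
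follows that $\TT = \TT_\ZZ/p\TT_\ZZ$, that $\TT$ is dual to~$S$, and that every
element of $\TT$ is represented by a Hecke sum.

\begin{lem}\label{module}
The Hecke operators make $H$ a $\TT$-module.
\end{lem}

\begin{proof}
By~\eqref{es}, the relations between the $T_n$ in $\TT_\ZZ$ hold on parabolic
cohomology over any field of characteristic zero. By Lemma~\ref{lift} they hold
over~$\ZZ_p$, and then on~$H$.
\end{proof}

Let $\fa \subseteq \TT$ be the annihilator of~$H$.

\begin{prop}\label{ann}
We have $\fa = 0$ if $k=2$, and $T_p\,\fa = 0$ if $k>2$.
\end{prop}

\begin{proof}
Let the Hecke sum $T = \sum c_nT_n$ represent an element of~$\fa$, and let
$f \in S$. If $k=2$, Corollary~\ref{divisible} and Proposition~\ref{residue}
give $a_1(Tf)=0$. If $k>2$, put $T' = \sum c_nT_{np}$, which acts as $TT_p$ in
level~$Np$. Proposition~\ref{two} and Corollary~\ref{divisible} give
$\kappa(eT'(P)) \in p\Lambda \subseteq \pi\Lambda$. Hence
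$a_1(TT_pf) = \sum c_n a_{np}(f) = 0$ by Proposition~\ref{residue}. In both
cases the duality between $\TT$ and $S$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The annihilator of $H_\fP$ in $\TT_\fP$ is $\fa_\fP$. It is zero by
Proposition~\ref{ann}, since $T_p$ is a unit of~$\TT_\fP$.
\end{proof}

\section{Application to non-ordinary modular forms}\label{SecNonOrd}

So far Corollary~\ref{divisible} has been used only for the point~$P$. In this
section we choose a point at which the factor $T_p$ can be cancelled. We assume
$k>2$.

For $Q \in X(L)$, write $Q(\zeta^jt)$ and $Q(t^p)$ for the points obtained by
substituting $\zeta^jt$ and $t^p$ for~$t$. These substitutions commute with the
correspondences. By its definition, $\kappa$ is multiplied by $\zeta^j$ under
the first and by $0$ under the second.

\begin{lem}\label{other}
There are points $Q,Q' \in X(L)$ such that
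$$ T_p(Q) = Q'(t^p) + \sum_{u \in G} \dia u P(\zeta^{-u}t). $$
\end{lem}

\begin{proof}
Over $L$, an embedding of $\mu_{Np}$ amounts to an embedding of $\mu_N$ and a
point $i(\zeta)$ of order~$p$. With $\iota$ the inclusion of $\mu_N$
in~$\GG_m$, put
$$ Q = (\GG_m/t^{p\ZZ},\,\iota,\,t), \qquad
   Q' = (\GG_m/t^{p\ZZ},\,\iota^p,\,t). $$
The divisor $T_p(Q)$ is the sum of the quotients of $Q$ by the subgroups of
order~$p$ not containing~$t$. These are $\mu_p$ and the groups generated by
$\zeta^{-u}t$ for $u \in G$. The $p$-th power map identifies the quotient by
$\mu_p$ with $Q'(t^p)$. The quotient by $\zeta^{-u}t$ is
$\GG_m/(\zeta^{-u}t)^\ZZ$, on which $t$ equals~$\zeta^u$. So it is
$\dia u P(\zeta^{-u}t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
The case $k=2$ is part of Proposition~\ref{ann}. Let $k>2$, let $T$ be a Hecke
sum killing~$H$, and put $\xi = \kappa(eT(P))$. Since
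$e\dia u \equiv u^{k-2}e \bmod p$, Lemma~\ref{other} yields
$$ \kappa(eTT_p(Q)) \equiv g\,\xi \bmod p\Lambda, \qquad
   \text{where } g = \sum_{u=1}^{p-1} u^{k-2}\zeta^{-u}. $$
By Proposition~\ref{two} and Corollary~\ref{divisible}, it follows that
$g\xi \in p\Lambda$. The $\zeta^{-u}$ form a $\ZZ_p$-basis of~$A$, so
$g \notin pA$, that is, $p/g \in \pi A$. Moreover, $\Lambda$ is torsion-free,
because $H^0(X,\cO_X)$ maps onto $H^0(Y,\cO_Y) = \FF_p$. Hence
$\xi \in (p/g)\Lambda \subseteq \pi\Lambda$. Proposition~\ref{residue} now gives
$a_1(Tf)=0$ for all $f \in S$, so $T$ is zero in~$\TT$.
\end{proof}

\end{document}
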